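\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm,cite}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\A}{\mathcal{A}_1}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of ergodicity and the CLT for the Airy$_1$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pu's theorem that the Airy$_1$ process is ergodic and satisfies a central limit theorem. A coin-tossing coupling and a linear change of variables in the polynuclear growth model bound the dependence between distant values of the process by its one-point tail. This replaces the geodesic estimates behind earlier proofs. The same bound yields the growth rate of the maximum, and a Poisson limit theorem under a weaker spacing condition.
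\end{abstract}

\section{Introduction and main results}

The Airy$_1$ process $\{\A(x):x\in\R\}$ of Sasamoto \cite{Sas05} describes the large-time fluctuations of KPZ growth from a flat substrate. It is stationary, it has continuous paths \cite{QuR13}, and its one-point tail is
\[
\Psi(s):=\P\{\A(0)>s\}=1-F_1(2s),\qquad s\in\R,
\]
with $F_1$ the GOE Tracy--Widom distribution function. Our goal is a simple proof of the following result of Pu \cite[Theorem 1.1]{Pu23}.

\begin{theorem}\label{th:CLT}
The Airy$_1$ process is mixing, and hence ergodic. The number $\sigma^2=\int_\R\Cov(\A(0),\A(x))\dd x$ belongs to $(0,\infty)$, and as $N\to\infty$,
\[
\frac1{\sqrt N}\int_0^N\big(\A(x)-\E[\A(x)]\big)\dd x\xrightarrow{\rm d}{\rm N}(0,\sigma^2).
\]
\end{theorem}

The difficulty is to show that distant values of $\A$ are nearly independent. Pu combines Newman's method for associated variables \cite{New80} with two substantial results. One is the association of $\A$, which he derives from the stochastic heat equation and the convergence of the KPZ equation to the KPZ fixed point. The other is the covariance estimate of Basu, Busani and Ferrari \cite{BBF23}, which rests on moderate deviation bounds and on the localization and coalescence of geodesics in last passage percolation.

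Later work offers other routes. Basu and Bhattacharjee \cite{BB24} obtained association and mixing from last passage percolation, and Chen and Pu \cite[Proposition 3.1]{ChP26a} extracted a rate of $\alpha$-mixing; the mixing arguments again use localization of geodesics. Gu, Quastel and Xian \cite{GQX26} and Zhang \cite{Zha26} identified the derivative of the covariance with a coalescence probability in the directed landscape, by taking limits of an identity for polymers.

We use instead the following inequality. Its proof needs no estimate on geodesics and no tail bound at finite time. Its only model-specific input is the convergence of the flat polynuclear growth (PNG) model to $\A$ in finite-dimensional distributions.

\begin{theorem}\label{th:dec}
The Airy$_1$ process is associated. Moreover, let $x_1,\dots,x_m\le0\le y_1,\dots,y_n$, let $a_i,b_j\in\R$, and put $E=\{\A(x_i)>a_i\text{ for all }i\}$ and $F=\{\A(y_j)>b_j\text{ for all }j\}$. Then
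\begin{equation}\label{eq:dec}
0\le\P(E\cap F)-\P(E)\P(F)\le\sum_{i=1}^m\Psi(a_i+2x_i^2)+\sum_{j=1}^n\Psi(b_j+2y_j^2).
\end{equation}
\end{theorem}

The upper bound comes from two observations. First, the PNG surface lies below the maximum of two \emph{independent} surfaces, grown from the left and right halves of the substrate. Second, seen from a point on the left, the right half is hidden behind a tilted line, and a tilted line is just a flat substrate with less time to grow. The first observation is a coupling form of the van den Berg--Kesten inequality \cite{vdBK85}, which is also used in \cite{BBF23}; its proof colours points by their origin, as for competition interfaces \cite{FeP05}. The second uses the classical invariance of Poisson last passage percolation under area-preserving maps; a linear tilt also serves to bound exit points in \cite{Zha26}. Our contribution is to combine the two into \eqref{eq:dec}. The proof of association is the one indicated in \cite{BBF23,BB24}, and the final step of the CLT is Newman's argument, which we include.

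The other two limit theorems for $\A$ in \cite{Pu23} also follow quickly. The first is \cite[Theorem 1.3]{Pu23}, where the stronger condition $\liminf d_N/(3\log N)^{1/3}>1$ is assumed.

\begin{theorem}\label{th:Poisson}
Let $\lambda>0$ and, for $N>\lambda$, define $u_N$ by $\Psi(u_N)=\lambda/N$. Let $x_{1,N},\dots,x_{N,N}$ be real numbers at mutual distances at least $d_N$, where $d_N(\log N)^{1/6}\to\infty$. Then
\[
\sum_{k=1}^N\bm1_{\{\A(x_{k,N})>u_N\}}\xrightarrow{\rm d}{\rm Poisson}(\lambda).
\]
\end{theorem}

The second is \cite[Theorem 1.4]{Pu23}. See \cite{BB24} for another proof and \cite{ChP26b} for the Gumbel fluctuations.

\begin{theorem}\label{th:max}
With probability one, $(\log N)^{-2/3}\max_{0\le x\le N}\A(x)\to\frac12(\frac32)^{2/3}$ as $N\to\infty$.
\end{theorem}

We do not recover the sharp decay rate of the covariance found in \cite{BBF23}, which none of these theorems needs, and we do not treat the Airy$_2$ process.

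Section \ref{sec:pre} lists the facts that we quote. Theorem \ref{th:dec} is proved in Section \ref{sec:dec} and Theorem \ref{th:CLT} in Section \ref{sec:CLT}. Sections \ref{sec:Poisson} and \ref{sec:max} contain the proofs of Theorems \ref{th:Poisson} and \ref{th:max}. Throughout, we write $\chi=\A(0)$ and $C(r)=\Cov(\A(0),\A(r))$.

\section{Preliminaries}\label{sec:pre}

Order the points of the plane by
\[
(x,t)\preceq(x',t')\quad\Longleftrightarrow\quad|x'-x|\le t'-t,
\]
and say in this case that $(x,t)$ is \emph{below} $(x',t')$. A \emph{chain} is a totally ordered set. Let $\Pi$ be a Poisson process of intensity $2$ on $\HH=\R\times(0,\infty)$, and let $L(\Pi,z)$ be the largest size of a chain of points of $\Pi$ below $z$. This is the height of the flat PNG model at the space-time point $z$; see \cite{PrS00}. Put
\[
z_T(x)=\big(x(2T)^{2/3},T\big),\qquad \mathcal A^T(x)=\frac{L(\Pi,z_T(x))-2T}{(2T)^{1/3}}.
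\]

\begin{theorem}[{Borodin, Ferrari and Sasamoto \cite[Theorem 6 with $\gamma\equiv1$]{BFS08}}]\label{th:PNG}
As $T\to\infty$, the finite-dimensional distributions of $\mathcal A^T$ converge to those of $\A$.\footnote{We follow the numbering of the preprint. There the argument of $\A$ is printed as $S_hu$; it should be $u/S_h$, as the kernel in its Proposition 4 shows. This affects only numerical constants in our bounds.}
\end{theorem}

For Theorems \ref{th:CLT} and \ref{th:dec}, all we need to know about $F_1$ is that it is continuous and that $\E|\chi|^3<\infty$. Both facts are standard; see \cite{BBD08}.

A random vector $X$ is \emph{associated} if $\Cov(f(X),g(X))\ge0$ for all bounded, measurable, coordinatewise nondecreasing $f$ and $g$. A process is associated if all its finite-dimensional vectors are. Association is preserved by nondecreasing maps and by limits in distribution \cite[(P$_4$), (P$_5$)]{EPW67}. Harris' inequality \cite[Theorem 20.4]{LaP18} states that two bounded nondecreasing functions of a Poisson process have nonnegative covariance.

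We also use Hoeffding's identity. If $U,V$ are square integrable and $f,g:\R\to\mathbb C$ have bounded continuous derivatives, then
\begin{equation}\label{eq:Hoeffding}
\E[f(U)g(V)]-\E[f(U)]\E[g(V)]=\iint_{\R^2}f'(a)g'(b)\Cov(\bm1_{\{U>a\}},\bm1_{\{V>b\}})\dd a\dd b.
\end{equation}
To see this, take an independent copy $(U',V')$, write $f(U)-f(U')=\int f'(a)(\bm1_{\{U>a\}}-\bm1_{\{U'>a\}})\dd a$, do the same for $g$, multiply, and take expectations.

\begin{lemma}[Newman \cite{New80}]\label{lem:Newman}
If $(Y_1,\dots,Y_n)$ is associated and square integrable, then for $\theta\in\R$,
\[
\Big|\E\big[\e^{\ii\theta(Y_1+\dots+Y_n)}\big]-\prod_{k=1}^n\E\big[\e^{\ii\theta Y_k}\big]\Big|\le\theta^2\sum_{k=2}^n\Cov(Y_1+\dots+Y_{k-1},Y_k).
\]
\end{lemma}

\begin{proof}
For $U=Y_1+\dots+Y_{n-1}$ and $V=Y_n$, the covariance under the integral in \eqref{eq:Hoeffding} is nonnegative, and its integral is $\Cov(U,V)$. Hence $|\E[\e^{\ii\theta(U+V)}]-\E[\e^{\ii\theta U}]\E[\e^{\ii\theta V}]|\le\theta^2\Cov(U,V)$. Now use induction on $n$.
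\end{proof}

\section{Association and decoupling}\label{sec:dec}

Define $L^\pm(\Pi,z)$ like $L(\Pi,z)$, but using only chains whose lowest point $(x,t)$ has $\pm x\ge0$. The value is $0$ if there is no such chain. In the first lemma, $D$ is the triangle of all points of $\HH$ below some fixed point. For $z\in D$, the heights at $z$ depend only on the Poisson points in $D$.

\begin{lemma}\label{lem:split}
There are Poisson processes $\Pi,\Pi^-,\Pi^+$ of intensity $2$ on $D$ such that $\Pi^-$ and $\Pi^+$ are independent and
\[
L(\Pi,z)\le\max\{L^-(\Pi^-,z),\,L^+(\Pi^+,z)\}\qquad\text{for all }z\in D.
\]
\end{lemma}

\begin{proof}
Let $p_1,p_2,\dots$ be the finitely many points of a Poisson process of intensity $4$ on $D$, listed by increasing time. Give them independent fair signs $\varepsilon_1,\varepsilon_2,\dots$, and let $\Pi^\pm$ consist of the points with sign $\pm$. These are independent Poisson processes of intensity $2$.

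We go through the points in order, giving each $p_i$ a colour $c_i\in\{-,+\}$ and deciding whether it belongs to $\Pi$. Consider the points $p_j\in\Pi$ with $j<i$ that are below $p_i$.
\begin{itemize}
\item If there are none, let $c_i$ be the sign of the space coordinate of $p_i$.
\item Otherwise, let the \emph{parent} of $p_i$ be the first of them that maximizes $L(\Pi,p_j)$, and give $p_i$ the colour of its parent.
\end{itemize}
Then put $p_i$ in $\Pi$ if and only if $\varepsilon_i=c_i$. Given the positions, $c_i$ is a function of $\varepsilon_1,\dots,\varepsilon_{i-1}$. So each point is kept with probability $\frac12$, independently of the earlier decisions, and $\Pi$ is a Poisson process of intensity $2$.

For $p\in\Pi$, the height $L(\Pi,p)$ is $1$ if $p$ has no parent, and otherwise exceeds the height of the parent by $1$. Suppose that $L(\Pi,z)>0$, and let $p$ be the top of a longest chain of $\Pi$ below $z$. Then $p$ and its ancestors form a chain of size $L(\Pi,z)$. Its points share a colour $c$, and they were all kept, so they lie in $\Pi^c$. Its lowest point has no parent, so its space coordinate has sign $c$. Thus $L(\Pi,z)\le L^c(\Pi^c,z)$.
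\end{proof}

The second lemma bounds the influence of each half of the substrate on the opposite side.

\begin{lemma}\label{lem:tilt}
For $x\ge0$ and $a\in\R$,
\[
\limsup_{T\to\infty}\P\big\{L^\pm(\Pi,z_T(\mp x))>2T+a(2T)^{1/3}\big\}\le\Psi(a+2x^2).
\]
\end{lemma}

\begin{proof}
By reflection it is enough to treat $L^+$. Put $\rho=x(2T)^{2/3}$, which is less than $T$ for large $T$, and
\[
T'=\sqrt{T^2-\rho^2},\qquad \Lambda(y,t)=\frac1{T'}\big(Ty+\rho t,\;Tt+\rho y\big).
\]
The map $\Lambda$ multiplies $t\pm y$ by $(T\pm\rho)/T'$, so it preserves order and area. It sends $z_T(-x)=(-\rho,T)$ to $(0,T')$.

Every chain counted by $L^+$ lies in the wedge $W=\{(y,t)\in\HH:y>-t\}$. On $W$ we have $Tt+\rho y\ge(T-\rho)t>0$, so $\Lambda W\subset\HH$. We can therefore complete $\Lambda(\Pi\cap W)$ to a Poisson process $\Pi'$ of intensity $2$ on $\HH$, and then
\[
L^+(\Pi,z_T(-x))\le L(\Pi',(0,T')).
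\]
Since $2T-2T'=\rho^2/T+o(1)=2x^2(2T)^{1/3}+o(1)$, we have
\[
2T+a(2T)^{1/3}=2T'+\big(a+2x^2+o(1)\big)(2T')^{1/3}.
\]
The claim follows from Theorem \ref{th:PNG} at time $T'$ and the continuity of $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dec}]
Each $\mathcal A^T(x)$ is a nondecreasing function of $\Pi$. By Harris' inequality $\mathcal A^T$ is associated, and by Theorem \ref{th:PNG} so is $\A$. This gives the lower bound in \eqref{eq:dec}.

For the upper bound, define $E_T(\Pi)$ and $F_T(\Pi)$ like $E$ and $F$, with $\mathcal A^T$ in place of $\A$. Apply Lemma \ref{lem:split} in a triangle containing all the points $z_T(x_i)$ and $z_T(y_j)$, and set
\[
B_i=\{L^+(\Pi^+,z_T(x_i))>2T+a_i(2T)^{1/3}\},\qquad B_j'=\{L^-(\Pi^-,z_T(y_j))>2T+b_j(2T)^{1/3}\}.
\]
If $E_T(\Pi)$ occurs and no $B_i$ does, then the lemma and the bound $L^-\le L$ force $E_T(\Pi^-)$. Likewise, if $F_T(\Pi)$ occurs and no $B'_j$ does, then $F_T(\Pi^+)$ occurs. As $\Pi^-$ and $\Pi^+$ are independent,
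\[
\P\big(E_T(\Pi)\cap F_T(\Pi)\big)\le\P\big(E_T(\Pi^-)\big)\,\P\big(F_T(\Pi^+)\big)+\sum_i\P(B_i)+\sum_j\P(B'_j).
\]
Let $T\to\infty$, using Theorem \ref{th:PNG}, the continuity of $\Psi$ and Lemma \ref{lem:tilt}.
\end{proof}

By stationarity, two points at distance $r\ge0$ may be placed at $\pm r/2$. Thus \eqref{eq:dec} gives
\begin{equation}\label{eq:two}
0\le H_r(a,b):=\Cov\big(\bm1_{\{\A(0)>a\}},\bm1_{\{\A(r)>b\}}\big)\le\Psi(a+r^2/2)+\Psi(b+r^2/2).
\end{equation}

\begin{corollary}\label{cor:cov}
For $r\ge0$ we have $0\le C(r)\le8\,\E\big[\chi^2\bm1_{\{|\chi|\ge r^2/4\}}\big]$. Consequently,
\[
\sigma^2\le32\,\E|\chi|^{5/2}<\infty\qquad\text{and}\qquad K:=\int_0^\infty rC(r)\dd r\le16\,\E|\chi|^3<\infty.
\]
\end{corollary}

\begin{proof}
We claim that
\[
H_r(a,b)\le2\,\P\big\{|\chi|\ge\max(|a|,|b|,r^2/4)\big\}.
\]
If $|a|,|b|\le r^2/4$, this follows from \eqref{eq:two}. Otherwise it follows from the trivial bound $H_r(a,b)\le\min\{\Psi(a),1-\Psi(a)\}\le\P\{|\chi|\ge|a|\}$ and its analogue for $b$. By \eqref{eq:Hoeffding}, $C(r)=\iint H_r(a,b)\dd a\dd b$. The square $\{|a|,|b|\le|\chi|\}$ has area $4\chi^2$, so Fubini's theorem gives the bound on $C(r)$. Integrating it in $r$ gives the other two bounds.
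\end{proof}

\section{Ergodicity and CLT}\label{sec:CLT}

\begin{proof}[Proof of Theorem \ref{th:CLT}: ergodicity]
Let $E$ and $F$ be events of the form appearing in Theorem \ref{th:dec}, but with arbitrary real $x_i$ and $y_j$. Let $F^{(r)}$ be the event $F$ for the shifted process $\A(\cdot+r)$. For large $r$ we have $x_i-r/2\le0\le y_j+r/2$, so stationarity and \eqref{eq:dec} give
\[
0\le\P(E\cap F^{(r)})-\P(E)\P(F)\le\sum_i\Psi\big(a_i+2(x_i-r/2)^2\big)+\sum_j\Psi\big(b_j+2(y_j+r/2)^2\big).
\]
The right side tends to $0$ as $r\to\infty$. These events form a $\pi$-system generating $\sigma(\A)$. Dynkin's theorem, applied to $E$ and then to $F$, shows that $\P(E\cap F^{(r)})\to\P(E)\P(F)$ for all $E,F\in\sigma(\A)$. This is mixing. For a shift-invariant event $E=F$, it gives $\P(E)\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:CLT}: CLT]
Put $S_\ell=\int_0^\ell(\A(x)-\E[\chi])\dd x$ and $\varphi_\ell(\theta)=\E[\e^{\ii\theta S_\ell}]$. By Corollary \ref{cor:cov},
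\begin{equation}\label{eq:var}
\frac{\Var(S_\ell)}\ell=\int_{-\ell}^\ell\Big(1-\frac{|r|}\ell\Big)C(r)\dd r\;\uparrow\;\sigma^2<\infty\qquad\text{as }\ell\uparrow\infty.
\end{equation}
If $\sigma^2$ were $0$, then almost surely $S_\ell=0$ for all rational $\ell>0$. By path continuity $\chi$ would be constant, which it is not. So $\sigma^2>0$.

Fix $\ell>0$ and $\theta\in\R$. Cut $[0,N]$ into $n=\lfloor N/\ell\rfloor$ intervals of length $\ell$ and a last one of length $\ell'<\ell$. Let $Y_1,\dots,Y_{n+1}$ be the integrals of $\A-\E[\chi]$ over these intervals. They are almost sure limits of Riemann sums, so they are associated. Also,
\[
\Cov(Y_1+\dots+Y_{k-1},Y_k)\le\int_0^\infty\!\!\int_0^\infty C(u+v)\dd u\dd v=K.
\]
Lemma \ref{lem:Newman} and stationarity now give
\[
\big|\varphi_N(\theta/\sqrt N)-\varphi_\ell(\theta/\sqrt N)^n\,\varphi_{\ell'}(\theta/\sqrt N)\big|\le\frac{\theta^2nK}N\le\frac{\theta^2K}\ell.
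\]
As $N\to\infty$, we have $\varphi_\ell(\theta/\sqrt N)=1-\theta^2\Var(S_\ell)/(2N)+o(1/N)$. Moreover $\varphi_{\ell'}(\theta/\sqrt N)\to1$, because $\Var(S_{\ell'})\le\sigma^2\ell$. Therefore
\[
\limsup_{N\to\infty}\Big|\varphi_N(\theta/\sqrt N)-\exp\Big(-\frac{\theta^2\Var(S_\ell)}{2\ell}\Big)\Big|\le\frac{\theta^2K}\ell.
\]
Letting $\ell\to\infty$ and using \eqref{eq:var}, we get $\varphi_N(\theta/\sqrt N)\to\e^{-\sigma^2\theta^2/2}$.
\end{proof}

\section{Poisson approximation}\label{sec:Poisson}

From here on we use the right tail of $F_1$ (see \cite{BBD08}):
\begin{equation}\label{eq:tail}
\Psi(s)\sim\frac{(2s)^{-3/4}}{4\sqrt\pi}\,\e^{-\kappa s^{3/2}}\quad\text{as }s\to\infty,\qquad\text{where }\kappa=\frac{4\sqrt2}3.
\end{equation}

\begin{lemma}\label{lem:pairs}
There is $s_0\ge1$ such that, for all $s\ge s_0$ and all points $x_1,\dots,x_N$ at mutual distances at least $d>0$, the indicators $I_k=\bm1_{\{\A(x_k)>s\}}$ satisfy
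\[
\sum_{j<k}\Cov(I_j,I_k)\le\frac{4N\Psi(s)}{d^2\sqrt s}.
\]
\end{lemma}

\begin{proof}
For $a\ge0$ we have $\kappa(s+a)^{3/2}\ge\kappa s^{3/2}+2a\sqrt s$. By \eqref{eq:tail}, there is thus $s_0\ge1$ with $\Psi(s+a)\le2\Psi(s)\e^{-2a\sqrt s}$ for all $s\ge s_0$ and $a\ge0$. List the points in increasing order, so that $x_k-x_j\ge(k-j)d$ for $j<k$. Then \eqref{eq:two} gives $\Cov(I_j,I_k)\le4\Psi(s)\e^{-(k-j)^2d^2\sqrt s}$. Finally, $\sum_{m\ge1}\e^{-m^2\alpha}\le1/\alpha$ for $\alpha>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Poisson}]
The indicators in the theorem are associated and have mean $\lambda/N$. Let $Z_N$ be their sum. By Lemmas \ref{lem:Newman} and \ref{lem:pairs}, for large $N$,
\[
\Big|\E\big[\e^{\ii\theta Z_N}\big]-\Big(1+\frac\lambda N(\e^{\ii\theta}-1)\Big)^N\Big|\le\frac{4\lambda\theta^2}{d_N^2\sqrt{u_N}}.
\]
By \eqref{eq:tail}, $\sqrt{u_N}\sim(\kappa^{-1}\log N)^{1/3}$, so the right side tends to $0$. Hence $\E[\e^{\ii\theta Z_N}]\to\exp(\lambda(\e^{\ii\theta}-1))$.
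\end{proof}

\section{Growth of the maximum}\label{sec:max}

Write $M_N=\max_{0\le x\le N}\A(x)$. We first compare $M_1$ with a single value of $\A$ by letting the surface grow a little longer. Such maximal inequalities are standard in last passage percolation; see for instance \cite[Lemma 10.5]{DaV21}.

We need one consequence of the theorem of Baik, Deift and Johansson \cite{BDJ99}. Let $G$ be the largest size of a chain of $\Pi$ between two ordered points of $\HH$, and let $\mu$ be the mean number of points of $\Pi$ between them. The law of $G$ depends only on $\mu$, and there is a constant $c_0>0$ such that
\begin{equation}\label{eq:BDJ}
\P\{G\ge2\sqrt\mu-c_0\mu^{1/6}\}\ge\tfrac12\qquad\text{for all large }\mu.
\end{equation}

\begin{proposition}\label{prop:max}
For each $\delta>0$ there is a constant $c_\delta$ such that, for all $s\in\R$,
\[
\P\{M_1>s\}\le2\,\Psi\big((1+\delta)^{-1/3}(s-c_\delta)\big).
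\]
\end{proposition}

\begin{proof}
Fix $x_1,\dots,x_m\in[0,1]$ and put $w=(0,(1+\delta)T)$. For large $T$, each $z_T(x_i)$ is below $w$. Let $G_i$ be the largest size of a chain of $\Pi$ strictly between these two points, so that
\[
L(\Pi,w)\ge L(\Pi,z_T(x_i))+G_i.
\]
The mean number of points between them is $\mu_i=\delta^2T^2-x_i^2(2T)^{4/3}$, and $2\sqrt{\mu_i}=2\delta T-2x_i^2\delta^{-1}(2T)^{1/3}+o(1)$. Put $c_\delta=2/\delta+1+c_0\delta^{1/3}$. By \eqref{eq:BDJ}, for large $T$,
\[
\P\{G_i\ge2\delta T-c_\delta(2T)^{1/3}\}\ge\tfrac12\qquad\text{for every }i.
\]
The event that $i$ is the first index with $\mathcal A^T(x_i)>s$ depends only on points up to time $T$, so it is independent of $G_i$. Summing over $i$, we obtain
\[
\tfrac12\,\P\big\{\max_i\mathcal A^T(x_i)>s\big\}\le\P\big\{L(\Pi,w)>2(1+\delta)T+(s-c_\delta)(2T)^{1/3}\big\}.
\]
Let $T\to\infty$ and use Theorem \ref{th:PNG}. Then let $\{x_1,\dots,x_m\}$ increase to a dense subset of $[0,1]$ and use path continuity.
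\end{proof}

\begin{proof}[Proof of Theorem \ref{th:max}]
For $\beta>0$ and integer $N$, put $s_N=(\beta\kappa^{-1}\log N)^{2/3}$. By \eqref{eq:tail}, $\Psi(s_N)=N^{-\beta+o(1)}$.

If $\beta>1$, choose $\delta>0$ with $\sqrt{1+\delta}<\beta$. Proposition \ref{prop:max} and \eqref{eq:tail} give
\[
\P\{M_N>s_N\}\le N\,\P\{M_1>s_N\}\le N^{1-\beta/\sqrt{1+\delta}+o(1)}.
\]
If $\beta<1$, let $Z=\sum_{k=1}^N\bm1_{\{\A(k)>s_N\}}$. Lemma \ref{lem:pairs} with $d=1$ gives $\Var(Z)\le9\,\E[Z]$ for large $N$. By Chebyshev's inequality,
\[
\P\{M_N\le s_N\}\le\P\{Z=0\}\le\frac9{N\Psi(s_N)}=N^{\beta-1+o(1)}.
\]
Both bounds are summable along $N=2^n$. By the Borel--Cantelli lemma, $M_N/(\log N)^{2/3}\to\kappa^{-2/3}=\frac12(\frac32)^{2/3}$ almost surely along this sequence. Since $M_N$ is nondecreasing and $\log2^{n+1}/\log2^n\to1$, the same limit holds along all real $N$.
\end{proof}

\end{document}
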